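\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}^{bond}}

\begin{document}

\title{Bounding multitype epidemics on arbitrary networks\\ by their next-generation operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study epidemics on a directed graph whose vertices carry independent types, and in which the hazard of transmission along an edge is an arbitrary function of the types of its end vertices. We show that, on every graph, the outbreak probability, the connection probabilities and the expected final size are at most those of independent bond percolation with hazard $2/\sqrt3$ times the $L^2$ norm of the next-generation operator. For symmetric mixing this norm is the spectral radius, and no hazard below it can work, so the bound is optimal up to the factor $2/\sqrt3<1.16$. If all types have the same total infectivity, or the same total susceptibility, we obtain the optimal bound exactly: no mixing pattern of this kind is more dangerous than homogeneous mixing, on any network. The kernel may also vary from edge to edge. The comparison theorems of Kuulasmaa and of Meester and Trapman rest on replacing one vertex at a time, which fails for general kernels. Our proof instead plays a forward exploration of the independent model against a backward exploration of the epidemic.
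\end{abstract}

\section{Introduction, background and main results}

The individuals ever infected in an $SIR$ (Susceptible $\to$ Infectious $\to$ Removed) epidemic on a network form the cluster of the initial cases in a directed percolation model. If all individuals are alike and the infectious period is constant, this model is independent bond percolation. If individuals differ, the edges become dependent, and one would like to know whether a suitable homogeneous model still provides a worst case.

Kuulasmaa \cite{Kuul} showed that it does when only the infectivity varies. Miller \cite{Mill} added a susceptibility that is independent of the infectivity. Meester and Trapman \cite{MT} allowed the infectivity $W$ and the susceptibility $\bar W$ of an individual to be dependent, provided that the transmission probability from $u$ to $v$ is a concave increasing function of $W_u\bar W_v$. Related local criteria were given recently by B\"aumler et al.\ \cite{Bau}.

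In the epidemic models just mentioned, one number says how infectious an individual is and one number says how susceptible it is. This excludes most multitype models, in which transmission depends on the \emph{pair} of types. Examples are assortative mixing by age or by risk behaviour, transmission between the sexes, and compatibility of immunological types. In a randomly mixing population such models are governed by the spectral radius of the next-generation operator \cite{DHM,BJR}. On a network with short cycles, that operator gives bounds by counting paths (compare \cite{LSV}), but path counting ignores the geometry and is far from sharp even for independent percolation. The aim of this paper is to show that the operator controls the epidemic on every network, through a direct comparison with bond percolation on the same network.

Let $G=(V,E)$ be a countable simple directed graph, not necessarily locally finite. Each vertex $v$ has a type $X_v$ with law $\mu_v$ on a measurable space $S_v$, and the types are independent. Each edge $uv$ has a measurable kernel $K_{uv}:S_u\times S_v\to[0,\infty)$. Given the types, the edges are independent, and $uv$ is open with probability
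\begin{equation}\label{model}
1-\exp\bigl(-K_{uv}(X_u,X_v)\bigr).
\end{equation}
Thus $K_{uv}(X_u,X_v)$ is the \emph{hazard} of the edge, that is, the expected number of infectious contacts that $u$ makes with $v$ if $u$ is infected. We write $\Pp$ for the joint law of types and edges. The next-generation operator of the edge $uv$ is
\[
(T_{uv}f)(y)=\int f(x)K_{uv}(x,y)\,\mu_u(dx),
\]
and $\|T_{uv}\|_r$ is its norm as a map from $L^r(\mu_u)$ to $L^r(\mu_v)$.

The basic case is that of a \emph{common kernel}. Here all types have the same law $\mu$ on $S$, and $K_{uv}=J_{uv}K$ for one kernel $K$ and arbitrary contact weights $J_{uv}\ge0$. We write $T$ for the operator with kernel $K$, and put
\[
m_n=\int T^n1\,d\mu,\qquad \rho=\sup_{n\ge1}m_n^{1/n}.
\]
So $m_n$ is the expected product of the values of $K$ along a self-avoiding path with $n$ edges.

For $\lambda=(\lambda_e)_{e\in E}$, let $\Pb_\lambda$ be the measure under which the edges are independent and $e$ is open with probability $1-e^{-\lambda_e}$. For $U,U'\subset V$ we write $U\leadsto U'$ if an open directed path, possibly without edges, leads from $U$ to $U'$.

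\begin{definition}
The epidemic is \emph{bounded by} $\Pb_\lambda$ if
\[
\Pp(U\leadsto U')\le\Pb_\lambda(U\leadsto U')\qquad\text{for all }U,U'\subset V.
\]
With a common kernel, a number $c\ge0$ is a \emph{universal bound} for $K$ if the epidemic is bounded by $\Pb_{cJ}$ for every graph $G$ and all weights $J$.
\end{definition}

Let $C_u$ be the set of vertices that can be reached from $u$. We have $\Ee|C_u|=\sum_v\Pp(u\leadsto v)$. Also, $\{|C_u|=\infty\}$ is the decreasing limit of the events $\{u\leadsto V\setminus V_n\}$, for finite sets $V_n\uparrow V$. A bound in the above sense therefore covers the expected final size and the probability of an infinite outbreak.

Our main result needs no assumption on the kernel other than boundedness of $T$.

\begin{theorem}\label{main}
If $T$ is bounded on $L^2(\mu)$, then
\[
\frac{2}{\sqrt3}\,\|T\|_2
\]
is a universal bound for $K$. If $K$ is symmetric, then $\|T\|_2=\rho$ is the spectral radius of $T$, and no number smaller than $\|T\|_2$ is a universal bound.
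\end{theorem}

In several cases we can determine the best universal bound exactly.

\begin{theorem}\label{exact}
Every universal bound is at least $\rho$. If $\rho<\infty$, then $\rho$ is itself a universal bound in each of the following cases.
\begin{enumerate}
\item[(a)] One of the functions $\int K(x,\cdot)\,\mu(dx)$ and $\int K(\cdot,y)\,\mu(dy)$ is constant. In this case $\rho=m_1$ is the mean hazard.
\item[(b)] $K(x,y)=W(x)\bar W(y)$. In this case $\rho=\max[\Ee(W\bar W),\Ee(W)\Ee(\bar W)]$.
\item[(c)] $S\subset\mathbb R$, and $K$ is non-decreasing in each variable.
\end{enumerate}
\end{theorem}

Case (b) is not new: it is the theorem of Meester and Trapman for the connection function $1-e^{-xy}$. Case (a) is the one in which the types differ only in \emph{whom} they infect, and there the kernel may have any rank and need not be monotone or positive definite.

The comparison also holds if every edge has its own kernel, as when households, schools and workplaces have different mixing matrices.

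\begin{theorem}\label{edgewise}
In the general model, the epidemic is bounded by $\Pb_\lambda$ for either of the following choices of finite numbers $\lambda_e$.
\begin{enumerate}
\item[(a)] $\lambda_e=2^{\min(1/r,\,1-1/r)}\|T_e\|_r$, for some fixed $r\in[1,\infty]$.
\item[(b)] $\lambda_e=2\rho_e$, where the numbers $\rho_e\ge0$ satisfy
\[
\Ee\Bigl(\prod_{uv\in\gamma}K_{uv}(X_u,X_v)\Bigr)\le\prod_{e\in\gamma}\rho_e
\quad\text{for every finite self-avoiding path }\gamma .
\]
\end{enumerate}
\end{theorem}

The factor in (a) is $\sqrt2$ for $r=2$, and it is $1$ for $r=1$ and $r=\infty$. By (b) and Theorem \ref{exact}, a common kernel has a universal bound if and only if $\rho<\infty$. The upper bounds in all three theorems will be deduced from Theorem \ref{profilethm} below. We first give two examples.

\begin{example}
Let $G$ be the square lattice with edges in both directions, and let $J\equiv1$. Independent bond percolation has no infinite cluster when $1-e^{-\lambda}\le1/2$ \cite{Grim}. By Theorem \ref{main}, every multitype epidemic with
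\[
\|T\|_2\le\frac{\sqrt3}{2}\log2\approx0.600
\]
dies out almost surely. The constant kernel shows that this number cannot be raised above $\log2\approx0.693$. Counting self-avoiding paths gives only about $0.38$, the reciprocal of the connective constant.

Now take $n$ equally likely types, with hazard $a$ between equal types and $b$ between different types. By Theorem \ref{exact}(a), the epidemic dies out whenever $(a+(n-1)b)/n\le\log2$, however assortative or disassortative the mixing is.
\end{example}

\begin{example}
Let $V=\mathbb Z$, with all edges present and $J_{uv}=J(|u-v|)$. Aizenman and Newman \cite{AN} proved that independent percolation on $\mathbb Z$, with probability $p_k<1$ for an edge of length $k$, has no infinite cluster if $\limsup_k k^2p_k\le1$. Hence the multitype epidemic dies out as soon as
\[
\|T\|_2\,\limsup_{k\to\infty}k^2J(k)\le\frac{\sqrt3}{2}.
\]
The short-range weights may be arbitrarily large here, so the expected number of open paths of length $n$ may grow exponentially in $n$.
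\end{example}

\section{Discussion}

We make some comments on the results and on the method before turning to the proofs.

\begin{itemize}
\item The proofs in \cite{Kuul,Mill,MT,Bau} change the model at one vertex at a time, conditionally on everything else. This does not work here. Take $n$ equally likely types, $K(x,y)=n1_{\{x=y\}}$ and a small weight $J$, so that $\rho=1$. If the two neighbours of a vertex on a path have the same type, then the vertex passes on the infection with probability about $nJ^2$, against $J^2$ in the homogeneous model. The comparison holds only after averaging over the types of the neighbours, and these are biased by the course of the epidemic.

\item Our proof follows the independent model forwards from $U$ and the multitype model backwards from $U'$. Backward clusters are familiar in epidemic theory as susceptibility sets \cite{BN}. The quantities $L_v$ in Section \ref{proofs} are zero functions in the sense of \cite{Kuul}. The two terms of the maximum in \eqref{profile} correspond to the terms $\Ee(W)\Ee(\bar W)$ and $\Ee(W\bar W)$ in \cite{MT}. We have not seen the double counting argument that combines these ingredients elsewhere.

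\item We have \emph{not} shown that $\rho$ is a universal bound for every kernel. We conjecture that it is, and more generally that the factor $2$ in Theorem \ref{edgewise}(b) can be replaced by $1$. This would also remove the factor $2/\sqrt3$ from Theorem \ref{main}.

\item For non-symmetric kernels the spectral radius is not enough. If $W\bar W=0$ in Theorem \ref{exact}(b), then $T^2=0$, although single edges may be open. This is why $\rho$ is defined by a supremum and not by a limit.

\item Random infectious periods are included. One can make the period $I_v$ part of the type. Alternatively, if the periods are independent of the types and the hazard is $I_uJ_{uv}K(X_u,X_v)$, one can condition on them and use the weights $I_uJ_{uv}$. A universal bound $c$ then bounds the multitype epidemic by the single-type epidemic with the \emph{same} infectious periods and contact rates $cJ_{uv}$. In particular, a Markovian multitype epidemic with a common recovery rate is bounded by a Markovian single-type one.

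\item Conditioning also gives a coarse-graining result. Split $S$ into finitely many classes. Suppose that, for all classes $i$ and $j$, the average of $K(x,y)$ over $x$ in class $i$ is at most $\bar K(i,j)$ for every $y$ in class $j$. Condition on the classes of all vertices and apply Theorem \ref{edgewise}(a) with $r=\infty$. It follows that the probabilities of the events $U\leadsto U'$ are at most those for the kernel $\bar K$ on the classes.

\item If $K_{uv}(x,y)=K_{vu}(y,x)$ for all edges, then, given the types, the cluster of a set has the same law as in the corresponding undirected model; see \cite{CD}. Our results therefore apply to undirected percolation with vertex types. Sharpness of the phase transition for models of this kind is studied in \cite{HM}.

\item Any transmission probability $\kappa<1$ can be written in the form \eqref{model}, with $K=-\log(1-\kappa)$. It matters that the operator is built from $K$ and not from $\kappa$; see Remark \ref{counter}. In particular, we do not recover the theorem of \cite{MT} for all concave connection functions.
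\end{itemize}

\section{Proofs}\label{proofs}

An edge whose hazard vanishes almost surely can be deleted. This covers all edges to which our theorems assign the value $\lambda_e=0$. We therefore fix numbers $\lambda_e\in(0,\infty)$.

To each finite self-avoiding path $\gamma$ ending at $v$ we attach a function $R_\gamma:S_v\to[0,\infty]$, called its \emph{profile}. If $\gamma$ has no edges, then $R_\gamma=1$. If $\gamma e$ is a self-avoiding path obtained by adding the edge $e$ to the end of $\gamma$, then
\begin{equation}\label{profile}
R_{\gamma e}=\frac1{\lambda_e}\max\bigl(T_e1,\;T_eR_\gamma\bigr).
\end{equation}
The heuristic is that a lightly exposed individual has its type biased by the profile of the path that infected it, while a heavily exposed one is infected whatever its type. The maximum allows for both. The following theorem reduces the comparison on a network to a condition on single paths.

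\begin{theorem}\label{profilethm}
Suppose that $\int R_\gamma\,d\mu_v\le1$ for every finite self-avoiding path $\gamma$, where $v$ is the last vertex of $\gamma$. Then the epidemic is bounded by $\Pb_\lambda$.
\end{theorem}

\begin{remark}\label{counter}
The corresponding statements with transmission probabilities in place of hazards are false. Take two equally likely types, and let an edge be open exactly when its end vertices have different types. Each type transmits with probability $1/2$ on average. On a triangle, two given vertices are connected with probability $3/4$, whereas bond percolation with parameter $1/2$ gives $5/8$. So Theorem \ref{exact}(a) has no such analogue.

With edge-dependent kernels, even a constant factor does not help. Let $X_u$ be uniform on $\{1,\ldots,n\}$, and let the edge $uv_i$ be open exactly when $X_u=i$. The operators built from these probabilities have $L^2$ norm $n^{-1/2}$. But $u\leadsto\{v_1,\ldots,v_n\}$ with probability $1$, so no bond percolation with parameters below $1$ is an upper bound.
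\end{remark}

The proof of Theorem \ref{profilethm} uses two lemmas. The first concerns a single vertex, with type law $\mu$. For a measurable function $\beta\ge0$, and a function $R\ge0$ with $\int R\,d\mu\le1$, put
\[
L(\beta)=\int e^{-\beta}\,d\mu,\qquad
a(R,\beta)=\exp\Bigl(-\max\Bigl[\int\beta\,d\mu,\ \int R\beta\,d\mu\Bigr]\Bigr).
\]
By Jensen's inequality,
\begin{equation}\label{aL}
a(R,\beta)\le L(\beta).
\end{equation}
An \emph{exposure list} is a finite, possibly empty, sequence $\sigma=((\lambda_1,R_1),\ldots,(\lambda_k,R_k))$ with $\lambda_i>0$, $R_i\ge0$ and $\int R_i\,d\mu\le1$. For such a list we write
\[
t_i=\lambda_1+\cdots+\lambda_i,\qquad t=t_k,\qquad w_i=e^{-t_{i-1}}-e^{-t_i},\qquad \Lambda=\sum_{i=1}^k\lambda_iR_i,
\]
with $t_0=0$, and we define
\begin{equation}\label{qdef}
q(\sigma,\beta)=e^{t}\Bigl(L(\beta)-\sum_{i=1}^kw_i\,a(R_i,\beta)\Bigr).
\end{equation}
For the empty list, $q=L$. If $\sigma'$ is $\sigma$ followed by one more pair $(\lambda,R)$, then \eqref{qdef} gives
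\begin{equation}\label{mart}
q(\sigma,\beta)=(1-e^{-\lambda})\,a(R,\beta)+e^{-\lambda}\,q(\sigma',\beta).
\end{equation}

\begin{lemma}\label{local}
Let $\sigma$ be an exposure list, and let $\nu=e^{t-\Lambda}\mu$. Then $\nu$ is a finite measure of total mass at least $1$, and for every $\beta\ge0$,
\[
q(\sigma,\beta)\ \ge\ \max\Bigl(0,\ 1-\int(1-e^{-\beta})\,d\nu\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\Lambda\ge0$ and $\int\Lambda\,d\mu\le t$, the mass of $\nu$ lies in $[1,e^t]$, by Jensen's inequality. Since $\sum_iw_i=1-e^{-t}$, inequality \eqref{aL} gives $q(\sigma,\beta)\ge L(\beta)\ge0$.

Put $g=1-e^{-\beta}$ and $\bar g=\int g\,d\mu=1-L(\beta)$. We multiply the remaining inequality by $e^{-t}$ and use $e^{-t}=1-\sum_iw_i$. It then becomes
\begin{equation}\label{cumul}
\int g\,(1-e^{-\Lambda})\,d\mu\ \le\ \sum_{i=1}^kw_i\bigl(1-a(R_i,\beta)\bigr).
\end{equation}
This is clear if $\bar g=0$. Otherwise, let
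\[
y_i=\max\Bigl(1,\ \frac1{\bar g}\int R_i\,g\,d\mu\Bigr).
\]
By Jensen's inequality for the probability measure $g\mu/\bar g$, the left side of \eqref{cumul} is at most
\[
\bar g\,\Bigl(1-e^{-\sum_i\lambda_iy_i}\Bigr)
=\bar g\sum_{i=1}^ke^{-\sum_{j<i}\lambda_jy_j}\bigl(1-e^{-\lambda_iy_i}\bigr).
\]
As every $y_j\ge1$, we have $e^{-\sum_{j<i}\lambda_jy_j}\le e^{-t_{i-1}}$ and, by concavity, $1-e^{-\lambda_iy_i}\le y_i(1-e^{-\lambda_i})$. The last display is therefore at most
\[
\sum_{i=1}^kw_i\,\bar g\,y_i=\sum_{i=1}^kw_i\max\Bigl(\int g\,d\mu,\ \int R_i\,g\,d\mu\Bigr).
\]
Finally, any measure $\mu'$ of mass at most $1$ satisfies $\int(1-e^{-\beta})\,d\mu'\le1-e^{-\int\beta\,d\mu'}$. To see this, put the missing mass on an extra point at which $\beta=0$, and apply Jensen's inequality. Taking $\mu'=\mu$ and $\mu'=R_i\mu$ shows that the $i$th maximum is at most $1-a(R_i,\beta)$. This proves \eqref{cumul}.
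\end{proof}

The second lemma concerns backward clusters. Let $G$ be finite and fix a non-empty set $U'\subset V$. For a set $B\supset U'$ and types $x=(x_z)_{z\in B}$, let $h_B(x)$ be the conditional probability, given these types, that every vertex of $B$ has an open path to $U'$ inside $B$. For $v\notin B$, define a function on $S_v$ by
\[
\beta_v^{B,x}=\sum_{z\in B:\ vz\in E}K_{vz}(\,\cdot\,,x_z).
\]

\begin{lemma}\label{backward}
Let $U'\subset D\subset V$. For $v\in D$, let $\nu_v$ be a finite measure on $S_v$ of mass at least $1$, and put
\[
s_v(\beta)=\max\Bigl(0,\ 1-\int(1-e^{-\beta})\,d\nu_v\Bigr).
\]
Then
\begin{equation}\label{geone}
\sum_{B:\ U'\subset B\subset D}\ \int h_B(x)\prod_{v\in D\setminus B}s_v\bigl(\beta_v^{B,x}\bigr)\prod_{z\in B}\nu_z(dx_z)\ \ge\ 1 .
\end{equation}
\end{lemma}

\begin{proof}
Sort the vertices of $B$ by the length of a shortest open path to $U'$ inside $B$. This gives
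\begin{equation}\label{layers}
h_B(x)=\sum_{(B_0,\ldots,B_m)}\ \prod_{j=1}^m\ \prod_{z\in B_j}\Bigl(e^{-\beta_z^{j-2}(x_z)}-e^{-\beta_z^{j-1}(x_z)}\Bigr).
\end{equation}
Here the sum runs over the ordered partitions of $B$ into non-empty sets with $B_0=U'$, the function $\beta_z^{j}$ is $\beta_z^{B_0\cup\cdots\cup B_j,\,x}$, and $\beta_z^{-1}=0$. Indeed, the partition is the given one exactly when each $z\in B_j$ with $j\ge1$ has an open edge to $B_{j-1}$ and none to an earlier layer. For different $z$, these events depend on disjoint sets of edges.

We now construct random layers and types whose law is dominated by the terms of \eqref{geone}. Put $B_0=U'$, and give its vertices independent types with the normalised laws $\nu_z/\nu_z(S_z)$. Suppose that non-empty layers $B_0,\ldots,B_{j-1}$ and their types have been chosen. Treat the vertices $v\in D$ that have not yet been chosen independently, as follows.
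\begin{itemize}
\item With probability $s_v(\beta_v^{j-1})/s_v(\beta_v^{j-2})$, leave $v$ out.
\item Otherwise put $v$ in $B_j$, and draw its type from the normalisation of the measure
\[
\nu_v^j=\bigl(e^{-\beta_v^{j-2}}-e^{-\beta_v^{j-1}}\bigr)\nu_v .
\]
\end{itemize}
Stop at the first empty layer, say $B_{m+1}$.

This construction is well defined. The function $s_v$ is non-increasing with $s_v(0)=1$, and $s_v(\beta_v^{j-2})>0$ almost surely for a vertex that is still left out. Moreover,
\begin{equation}\label{drop}
0\le s_v(\beta_v^{j-2})-s_v(\beta_v^{j-1})\le\nu_v^j(S_v),
\end{equation}
so a vertex with $\nu_v^j=0$ is left out.

In the law of the outcome, the factors belonging to each vertex telescope. A vertex $z\in B_0$ contributes at most $\nu_z(dx_z)$. A vertex $z\in B_j$ with $j\ge1$ contributes
\[
\bigl(s_z(\beta_z^{j-2})-s_z(\beta_z^{j-1})\bigr)\frac{\nu_z^j(dx_z)}{\nu_z^j(S_z)},
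\]
which by \eqref{drop} is at most $\nu_z^j(dx_z)$. A vertex $v$ that is never chosen contributes $s_v(\beta_v^m)$. The law has total mass $1$, so summing over all outcomes and using \eqref{layers} gives \eqref{geone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profilethm}]
The event $U\leadsto U'$ is the increasing limit of the corresponding events in finite subgraphs, and these inherit the hypothesis. So we may assume that $G$ is finite, and that $U$ and $U'$ are non-empty and disjoint. We write $L_v$, $a_v$ and $q_v$ for the functions $L$, $a$ and $q$ formed with the law $\mu_v$.

\medskip
\textbf{(i)} \emph{The backward cluster of the epidemic.} The set of vertices with an open path to $U'$ equals $B$ if and only if every vertex of $B$ has such a path inside $B$ and all edges from $V\setminus B$ to $B$ are closed. Integrating out the types outside $B$, we find
\begin{equation}\label{Brep}
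1-\Pp(U\leadsto U')=\sum_{B:\ U'\subset B\subset V\setminus U}\ \int h_B(x)\prod_{v\notin B}L_v\bigl(\beta_v^{B,x}\bigr)\prod_{z\in B}\mu_z(dx_z).
\end{equation}

\medskip
\textbf{(ii)} \emph{The forward exploration of the independent model.} Fix an ordering of $E$, and let the edges have law $\Pb_\lambda$. Initially the vertices of $U$ are infected. At each step, test the first untested edge that leads from an infected vertex to an uninfected one. If it is open, its end vertex becomes infected. Stop when there is no such edge. Let $\eta$ be the sequence of tested edges together with their states, $\pi(\eta)$ its probability, and $A=A(\eta)$ the final infected set. Then
\begin{equation}\label{homfail}
1-\Pb_\lambda(U\leadsto U')=\sum_{\eta:\ A\cap U'=\emptyset}\pi(\eta).
\end{equation}

Each infected vertex $u$ was infected along a self-avoiding path $\gamma_u$ from $U$, and we put $R_u=R_{\gamma_u}$. In particular, $R_u=1$ for $u\in U$. When an edge $e=uv$ is tested, the path $\gamma_ue$ is self-avoiding, because $v$ is not yet infected. We put $R_e=R_{\gamma_ue}$. If $e$ turns out to be open, then $R_v=R_e$.

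At any stage, an uninfected vertex $v$ has an exposure list, consisting of the pairs $(\lambda_e,R_e)$ for the edges $e$ into $v$ tested so far, in the order of testing. This is where we use the hypothesis $\int R_e\,d\mu_v\le1$. For $v\notin A$, let $\sigma_v$ be the final list. At the end, every edge from $A$ to $v$ has been tested. So the quantities $t$ and $\Lambda$ of the list $\sigma_v$ are
\[
t_v=\sum_{u\in A:\ uv\in E}\lambda_{uv},\qquad
\Lambda_v=\sum_{u\in A:\ uv\in E}\max\bigl(T_{uv}1,\ T_{uv}R_u\bigr).
\]

\medskip
\textbf{(iii)} \emph{An inequality for each backward cluster.} Fix $B$ and $x$ as in \eqref{Brep}, and abbreviate $\beta_v=\beta_v^{B,x}$. We claim that
\begin{equation}\label{column}
\prod_{v\notin B}L_v(\beta_v)\ \ge\sum_{\eta:\ A\cap B=\emptyset}\pi(\eta)\prod_{z\in B}e^{t_z}\prod_{u\in A}a_u(R_u,\beta_u)\prod_{v\notin A\cup B}q_v(\sigma_v,\beta_v).
\end{equation}

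Run the exploration of step (ii) on the graph with $B$ removed, using the same ordering of the edges. At each stage, let $M$ be the product of $a_u(R_u,\beta_u)$ over the infected vertices $u$ and of $q_v(\sigma,\beta_v)$ over the uninfected vertices $v\notin B$, where $\sigma$ is the current list of $v$. Testing an edge into $v$ changes only the factor of $v$. By \eqref{mart}, $M$ is a martingale, and it stops after at most $|E|$ steps. By \eqref{aL}, its initial value is at most the left side of \eqref{column}.

If $A\cap B=\emptyset$ in the exploration of $G$, then all tested edges into $B$ were closed, and these tests did not affect the order of the other tests. Erasing them gives a bijection from $\{\eta:A\cap B=\emptyset\}$ onto the outcomes of the exploration with $B$ removed. This bijection preserves $A$, the profiles $R_u$, and the lists $\sigma_v$ for $v\notin A\cup B$. The image of $\eta$ has probability $\pi(\eta)\prod_{z\in B}e^{t_z}$. Hence the right side of \eqref{column} is the expected final value of $M$, and the claim follows.

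Next, for $u\in A$,
\begin{align*}
-\log a_u(R_u,\beta_u)
&=\max\Bigl(\sum_{z\in B:\ uz\in E}(T_{uz}1)(x_z),\ \sum_{z\in B:\ uz\in E}(T_{uz}R_u)(x_z)\Bigr)\\
&\le\sum_{z\in B:\ uz\in E}\max\bigl(T_{uz}1,\ T_{uz}R_u\bigr)(x_z).
\end{align*}
Summing over $u\in A$, we obtain
\begin{equation}\label{transfer}
\prod_{u\in A}a_u(R_u,\beta_u)\ \ge\ \prod_{z\in B}e^{-\Lambda_z(x_z)}.
\end{equation}

\medskip
\textbf{(iv)} \emph{Interchanging the sums.} Insert \eqref{column} into \eqref{Brep}, and apply \eqref{transfer}. This is allowed because $q_v\ge0$, by Lemma \ref{local}. Summing first over $B$ and then over $\eta$, we get
\[
1-\Pp(U\leadsto U')\ \ge\sum_{\eta:\ A\cap U'=\emptyset}\pi(\eta)F(\eta),
\]
where, with $D=V\setminus A$ and $\nu_z=e^{t_z-\Lambda_z}\mu_z$,
\[
F(\eta)=\sum_{B:\ U'\subset B\subset D}\ \int h_B(x)\prod_{v\in D\setminus B}q_v\bigl(\sigma_v,\beta_v^{B,x}\bigr)\prod_{z\in B}\nu_z(dx_z).
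\]
By Lemma \ref{local}, the measures $\nu_v$ are finite and have mass at least $1$, and $q_v(\sigma_v,\cdot)\ge s_v$. Lemma \ref{backward} now gives $F(\eta)\ge1$ for every $\eta$ in the sum. Together with \eqref{homfail}, this proves the theorem.
\end{proof}

For a common kernel and $\lambda_e=cJ_e$, the weights cancel from \eqref{profile}. The profile of a path then depends only on its length $n$, and is given by
\begin{equation}\label{common}
R_0=1,\qquad R_n=c^{-1}\max(T1,\ TR_{n-1}).
\end{equation}

\begin{corollary}\label{super}
Let $c>0$. If some function $\psi\ge0$ satisfies
\[
\int\psi\,d\mu\le1,\qquad T1\le c\psi,\qquad T\psi\le c\psi,
\]
then $c$ is a universal bound.
\end{corollary}

\begin{proof}
By \eqref{common} and induction, $R_n\le\psi$ for all $n\ge1$. So Theorem \ref{profilethm} applies.
\end{proof}

We shall also use \emph{reversal}. Reversing all edges and transposing all kernels gives another model of our class. It turns the event $U\leadsto U'$ into $U'\leadsto U$, both under $\Pp$ and under $\Pb_\lambda$. It replaces each $T_e$ by its adjoint, and leaves the numbers $m_n$ unchanged.

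\begin{proof}[Proof of Theorem \ref{exact}]
Let $c$ be a universal bound, and let $G$ be a directed path with $n$ edges, each of weight $\varepsilon$. With $X_0,\ldots,X_n$ the types along the path,
\[
\Ee\Bigl(\prod_{i=1}^n\bigl(1-e^{-\varepsilon K(X_{i-1},X_i)}\bigr)\Bigr)\le(1-e^{-\varepsilon c})^n .
\]
Divide by $\varepsilon^n$ and let $\varepsilon\downarrow0$. Monotone convergence gives $m_n\le c^n$, and hence $c\ge\rho$.

For the upper bounds we may assume that $0<\rho<\infty$.

(a) By reversal, we may assume that $T1$ is constant. Then $T1=m_1$ and $m_n=m_1^n$, so $\rho=m_1$. Apply Corollary \ref{super} with $\psi=1$.

(b) Here $m_n=\Ee(W)\Ee(\bar W)\,\Ee(W\bar W)^{n-1}$, which gives the formula for $\rho$. The function $\psi=\bar W/\Ee(\bar W)$ satisfies $T1=\Ee(W)\Ee(\bar W)\psi$ and $T\psi=\Ee(W\bar W)\psi$. Apply Corollary \ref{super}.

(c) Let $c>\rho$ and $f=\sum_{n\ge0}c^{-n}T^n1$. This function is integrable and non-decreasing, and $Tf\le cf$. Put $\psi=f/\int f\,d\mu$. For each $y$, both $\psi$ and $K(\cdot,y)$ are non-decreasing, so Chebyshev's association inequality gives $(T1)(y)\le(T\psi)(y)$. Hence $T1\le T\psi\le c\psi$, and $c$ is a universal bound by Corollary \ref{super}. On a finite graph we may let $c\downarrow\rho$ by continuity, and the bound on finite graphs implies the bound on all graphs.
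\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $T\ne0$. Let $c=(2/\sqrt3)\|T\|_2$, and define
\[
\psi_0=0,\qquad\psi_n=c^{-1}T\max(1,\psi_{n-1}).
\]
By induction, the functions $\psi_n$ lie in $L^2(\mu)$ and increase with $n$. Since $\max(T1,TR)\le T\max(1,R)$, it also follows from \eqref{common} that $R_n\le\psi_n$ for $n\ge1$. Moreover, $\psi_n\le\psi_{n+1}=c^{-1}T\max(1,\psi_n)$, and so
\begin{equation}\label{threequarters}
\int\psi_n^2\,d\mu\le\frac34\int\max(1,\psi_n)^2\,d\mu .
\end{equation}
For every $y\ge0$ we have
\[
y-1\le y^2-\tfrac34\max(1,y)^2 .
\]
Indeed, the difference of the two sides is $(y-\frac12)^2$ for $y\le1$, and $(\frac y2-1)^2$ for $y\ge1$. Put $y=\psi_n$, integrate, and use \eqref{threequarters}. This gives $\int R_n\,d\mu\le\int\psi_n\,d\mu\le1$. By Theorem \ref{profilethm}, $c$ is a universal bound.

Now let $K$ be symmetric, so that $T$ is self-adjoint and $\|T\|_2$ is its spectral radius. Clearly $m_n\le\|T\|_2^n$, and so $\rho\le\|T\|_2$. Conversely, since $K\ge0$, every bounded function $f$ satisfies
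\[
\langle f,T^{2n}f\rangle\le\|f\|_\infty^2\,m_{2n}\le\|f\|_\infty^2\,\rho^{2n}\qquad\text{for all }n.
\]
The spectral measure of $f$ is therefore supported in $[-\rho,\rho]$. Bounded functions are dense in $L^2(\mu)$, so $\|T\|_2\le\rho$. The last assertion of the theorem now follows from the first assertion of Theorem \ref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edgewise}]
(a) The adjoint of $T_e$ has norm $\|T_e\|_r$ between the spaces with the conjugate exponent. By reversal we may therefore assume that $r\ge2$, so that $\lambda_e=2^{1/r}\|T_e\|_r$.

We show by induction on the length of $\gamma$ that $\|R_\gamma\|_r\le1$. This is clear for a path without edges. If it holds for $\gamma$, then $\|\max(1,R_\gamma)\|_r\le2^{1/r}$, also when $r=\infty$. Hence
\[
\|R_{\gamma e}\|_r\le\lambda_e^{-1}\,\bigl\|T_e\max(1,R_\gamma)\bigr\|_r\le1 .
\]
The type laws are probability measures, so each profile has integral at most $1$, and Theorem \ref{profilethm} applies.

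(b) Let $\gamma=(e_1,\ldots,e_n)$ be a self-avoiding path ending at $v$, with $n\ge1$. Bounding each maximum in \eqref{profile} by a sum, we obtain
\[
R_\gamma\le\sum_{i=1}^n\frac{T_{e_n}\cdots T_{e_i}1}{\lambda_{e_i}\cdots\lambda_{e_n}} .
\]
The types along $\gamma$ are independent, so $\int T_{e_n}\cdots T_{e_i}1\,d\mu_v$ is the expected product of the hazards along $(e_i,\ldots,e_n)$. By assumption, this is at most $\rho_{e_i}\cdots\rho_{e_n}$. Hence
\[
\int R_\gamma\,d\mu_v\le\sum_{i=1}^n2^{-(n-i+1)}<1,
\]
and Theorem \ref{profilethm} applies once more.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman and C. M. Newman (1986). Discontinuity of the percolation density in one-dimensional $1/|x-y|^2$ percolation models. \emph{Comm. Math. Phys.} \textbf{107}, 611--647.

\bibitem{BN} F. Ball and P. Neal (2002). A general model for stochastic SIR epidemics with two levels of mixing. \emph{Math. Biosci.} \textbf{180}, 73--102.

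\bibitem{Bau} J. B\"aumler, B. Jahnel, J. K\"oppl, B. Lodewijks, L. Reeves and A. T\'obi\'as (2025). Local criteria for global connectivity comparisons: beyond stochastic domination. arXiv:2510.03934.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan (2007). The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} \textbf{31}, 3--122.

\bibitem{CD} J. T. Cox and R. Durrett (1988). Limit theorems for the spread of epidemics and forest fires. \emph{Stoch. Process. Appl.} \textbf{30}, 171--191.

\bibitem{DHM} O. Diekmann, J. A. P. Heesterbeek and J. A. J. Metz (1990). On the definition and the computation of the basic reproduction ratio $R_0$ in models for infectious diseases in heterogeneous populations. \emph{J. Math. Biol.} \textbf{28}, 365--382.

\bibitem{Grim} G. Grimmett (1999). \emph{Percolation}, 2nd edn. Springer, Berlin.

\bibitem{HM} O. Henry and P. M\"orters (2026). Sharp phase transition for percolation with short-range dependencies. arXiv:2607.14993.

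\bibitem{Kuul} K. Kuulasmaa (1982). The spatial general epidemic and locally dependent random graphs. \emph{J. Appl. Prob.} \textbf{19}, 745--758.

\bibitem{LSV} R. Lemonnier, K. Scaman and N. Vayatis (2014). Tight bounds for influence in diffusion networks and application to bond percolation and epidemiology. arXiv:1407.4744.

\bibitem{MT} R. Meester and P. Trapman (2011). Bounding basic characteristics of spatial epidemics with a new percolation model. \emph{Adv. Appl. Prob.} \textbf{43}, 335--347. arXiv:0812.4353.

\bibitem{Mill} J. C. Miller (2008). Bounding the size and probability of epidemics on networks. \emph{J. Appl. Prob.} \textbf{45}, 498--512.

\end{thebibliography}

\end{document}
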